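\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lb}{\underline{L}}
\newcommand{\gf}{{}^{(4)}g}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\dist}{dist}

\title[The Einstein-scalar field system]{Global regularity and geodesic completeness for Einstein-scalar field systems with $U(1)\times\R$ isometry group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the 3+1 dimensional Einstein equations with a $U(1)\times\R$ isometry group, coupled to scalar fields with a nonnegative potential of sub-Gaussian growth. The Einstein-Klein-Gordon system is a special case. We prove that every smooth Cauchy data set of finite C-energy has a global smooth development, and that this development is causally geodesically complete in both time directions. In particular it is inextendible. The metric need not be polarized, and no smallness, sign or pointwise decay condition is imposed. This extends the global regularity theorem of Chen and Zhou and settles the question of completeness left open in their work.
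\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction and previous results}
We study a 3+1 dimensional Lorentzian metric $\gf$ and an $\R^n$-valued field $\phi$ which solve
\begin{equation}\label{ES}
\begin{cases}
{}^{(4)}R_{\mu\nu}=\partial_\mu\phi\cdot\partial_\nu\phi+V(\phi)\,\gf_{\mu\nu},\\
\Box_{\gf}\phi=\nabla V(\phi).
\end{cases}
\end{equation}
The potential $V\in C^\infty(\R^n)$ is assumed to satisfy
\begin{equation}\label{V}
V\ge0,\qquad |\nabla V(\phi)|\le C_\eps e^{\eps|\phi|^2}\quad\text{for every }\eps>0.
\end{equation}
This allows all nonnegative polynomials and the exponential potentials. The choice $n=1$, $V=\frac12m^2\phi^2$ gives the Einstein-Klein-Gordon system.

Penrose's strong cosmic censorship conjecture predicts that maximal Cauchy developments are generically inextendible. When no singularity is expected, the natural way to establish this is to prove causal geodesic completeness. Global existence in a coordinate system is not enough, since a geodesic may reach infinite coordinate time at a finite value of its affine parameter. For the Einstein-Klein-Gordon system near Minkowski space, the global problem was solved by LeFloch and Ma \cite{LM} and by Ionescu and Pausader \cite{IP}. We are concerned with large data under cylindrical symmetry.

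In vacuum and electrovacuum, the cylindrically symmetric equations decouple into a radial wave map on flat $\R^{1+2}$ and quadratures. Berger, Chru\'sciel and Moncrief \cite{BCM} used this to prove completeness and strong cosmic censorship for data which are flat outside a cylinder. Their proof rests on the regularity and decay theorems of Christodoulou and Tahvildar-Zadeh \cite{CT1,CT2}. Radial wave maps into more general targets were treated by Struwe \cite{St} and Zhou \cite{Zh}, and the equivariant 2+1 dimensional Einstein-wave map system by Andersson, Gudapati and Szeftel \cite{AGS}.

A potential destroys the decoupling, and the problem becomes quasilinear. The work closest to ours is that of Chen and Zhou on the polarized Einstein-Klein-Gordon system. For data subject to the sign conditions \eqref{sign} below, they showed in \cite{CZ1} that a first singularity has to lie on the axis, and in \cite{CZ2} that there is none. They point to the asymptotic behaviour of their solutions, and the related question of future causal geodesic completeness, as a subject for further study \cite[Section 1.4]{CZ2}.

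\subsection{The 3+1 dimensional spacetime with $U(1)\times\R$ isometry group}
On $\R\times\R^2\times\R$ we use coordinates $(t,x,z)$, with polar coordinates $(r,\theta)$ for $x$. The metric has the form
\begin{equation}\label{metric}
\gf=e^{-2\gamma}g+e^{2\gamma}(dz+A\,d\theta)^2,\qquad
g=-e^{2\alpha}dt^2+e^{2\beta}dr^2+r^2d\theta^2 .
\end{equation}
Here $\alpha,\beta,\gamma,A$ and $\phi$ are smooth functions of $(t,x)$ which are radial in $x$, and $\alpha=\beta=A=0$ on the axis $r=0$. Then $\gf$ is smooth across the axis. The polarized metrics of \cite{CZ1,CZ2} are those with $A\equiv0$.

In Section 2 we replace $A$ by its twist potential $\omega$. The dynamical unknown is the map $U=(\gamma,\omega,\phi)$ into
\[
\mathcal N=\Big(\R^{2+n},\ 2d\gamma^2+\tfrac12e^{-4\gamma}d\omega^2+|d\phi|^2\Big).
\]
This is the product of a hyperbolic plane of curvature $-2$ and a Euclidean space. Norms and inner products of vectors along $U$ refer to this metric. We put
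\[
W(U)=e^{-2\gamma}V(\phi),\quad c=e^{\alpha-\beta},\quad P=c^{-1}U_t,\quad Q=U_r,\quad k=\tfrac12(|P|^2+|Q|^2).
\]

\subsection{The Cauchy data}
The free data are the values of $U$ and $P$ at $t=0$. The Hamiltonian constraint is
\begin{equation}\label{ham}
\beta_r=r(k+e^{2\beta}W),\qquad \beta|_{r=0}=0.
\end{equation}
The rest of the induced metric and the second fundamental form are then given by \eqref{twist}, \eqref{con} and \eqref{mom} below.

\begin{definition}
A Cauchy data set of finite C-energy is a smooth radial map $(U_0,P_0):\R^2\to T\mathcal N$ for which the solution $\beta_0$ of \eqref{ham} exists on $[0,\infty)$ and
\[
B:=\sup_{r\ge0}\beta_0(r)<\infty.
\]
\end{definition}

Up to normalisation, $B$ is Thorne's C-energy \cite{Th}. The energy $E$ of \cite{CZ1} equals $2\pi(1-e^{-B})$, so $B<\infty$ is the condition $E<2\pi$ which is already present in \cite{CZ1,CZ2}. Equation \eqref{ham} is linear in $e^{-2\beta}$ and gives
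\begin{equation}\label{beta}
e^{-2\beta}=e^{-2K}\Big(1-2\int_0^rWe^{2K}r'dr'\Big),\qquad K=\int_0^rk\,r'dr'.
\end{equation}
Thus the C-energy is finite exactly when $K(\infty)<\infty$ and $2\int_0^\infty We^{2K}r\,dr<1$. The rescaling $(U_0(x/a),a^{-1}P_0(x/a))$ preserves $K(\infty)$ and multiplies the last integral by $a^2$. Hence, if $V$ has a zero, there are data with $B$ as large as we wish.

The data of \cite{CZ1,CZ2} are polarized, decay at a prescribed rate, and satisfy
\begin{equation}\label{sign}
\gamma\ge0,\qquad \gamma_t\ge0,\qquad \gamma_r>-\frac1{2r}\qquad\text{at }t=0.
\end{equation}
These inequalities serve to bound $\gamma$ from below. We make none of these assumptions.

\subsection{The problem of global well-posedness and completeness}
Our results are the following.

\begin{theorem}\label{thmA}
Assume \eqref{V}. Every Cauchy data set of finite C-energy gives rise to a unique smooth solution of \eqref{ES} of the form \eqref{metric} on all of $\R^4$. The level sets of $t$ are Cauchy surfaces.
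\end{theorem}

\begin{theorem}\label{thmB}
The spacetime of Theorem \ref{thmA} is future and past causally geodesically complete.
\end{theorem}

Galloway, Ling and Sbierski \cite{GLS} proved that a smooth, globally hyperbolic and timelike geodesically complete spacetime has no proper extension with a continuous metric. We therefore obtain strong cosmic censorship in this class, with no genericity assumption.

\begin{corollary}
The spacetime of Theorem \ref{thmA} is the maximal Cauchy development of its data, and it is $C^0$-inextendible.
\end{corollary}

\begin{remark}
To our knowledge Theorem \ref{thmB} is new even for the solutions constructed in \cite{CZ2}. Its proof neither uses nor gives decay of the fields, whose asymptotic behaviour we leave open.
\end{remark}

Both theorems depend on a Morawetz estimate with the weight $r^{-\delta}$, Proposition \ref{morawetz}. Its multipliers are a weighted radial derivative and a weighted radial primitive of $U_r$ in a parallel frame. The use of that frame goes back to Struwe \cite{St}, and Zhou \cite{Zh} combined two such multipliers for flat wave maps of small energy. Our observation is that the curvature of the target costs a factor $B\delta^{-1/2}$ in one identity, while the other gains a factor $\delta$. So a small $\delta$ takes the place of a small energy.

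For Theorem \ref{thmB} we use Green's formula to express the force on a geodesic through energy fluxes. Green's formula was applied along particle trajectories by Andr\'easson \cite{An} for the Einstein-Vlasov system, and LeFloch and Smulevici \cite{LS} proved completeness of weakly regular Gowdy spacetimes, which have no axis. Here the main difficulty is a geodesic which keeps returning to the axis, where we have no useful pointwise bounds at late times. We control such a geodesic only on a set of times of positive density, and this is enough.

Section 2 contains the reduction and the local theory, and Section 3 the energy and Morawetz estimates. Theorem \ref{thmA} is proved in Section 4. Null coordinates are set up in Section 5 and used in Section 6 to prove Theorem \ref{thmB}.

\section{Reduction to a 2+1 dimensional Einstein-wave map system with potential}

\subsection{The reduced equations}
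Let $\mathcal F=d(A\,d\theta)$. By the Kaluza-Klein formulas for the Ricci tensor \cite{CB,Mo}, the system \eqref{ES} is equivalent to the following equations for the metric $g$:
\begin{gather*}
\nabla^a(e^{4\gamma}\mathcal F_{ab})=0,\qquad
\Box_g\gamma=\tfrac14e^{4\gamma}\mathcal F_{ab}\mathcal F^{ab}-W,\qquad
\Box_g\phi=e^{-2\gamma}\nabla V,\\
R_{ab}=2\gamma_a\gamma_b+\tfrac12e^{4\gamma}\big(\mathcal F_{ac}\mathcal F_b{}^c-\tfrac12g_{ab}\mathcal F_{cd}\mathcal F^{cd}\big)+\phi_a\cdot\phi_b+2Wg_{ab}.
\end{gather*}
The first equation says that there is a function $\omega$, unique up to a constant, with
\begin{equation}\label{twist}
A_r=rc^{-1}e^{-4\gamma}\omega_t,\qquad A_t=rc\,e^{-4\gamma}\omega_r.
\end{equation}
In terms of $U$ the system becomes
\begin{equation}\label{EWM}
R_{ab}=\ip{U_a}{U_b}+2Wg_{ab},\qquad D^aU_a=\grad W,
\end{equation}
where $D$ is the covariant derivative along $U$. Conversely, the $\omega$ component of the last equation is the integrability condition for \eqref{twist}. Hence a solution of \eqref{EWM} determines $A$, with $A=0$ on the axis, and so a solution of \eqref{ES}.

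Set $w=e^{2\beta}W\ge0$ and $b=e^{2\beta}\grad W$. The Einstein tensor of $g$ has $G_{tt}=c^2\beta_r/r$, $G_{tr}=\beta_t/r$ and $G_{rr}=\alpha_r/r$. Thus \eqref{EWM} gives
\begin{gather}
D_tP=\frac1rD_r(rcQ)-cb,\qquad D_tQ=D_r(cP),\label{evo}\\
\beta_r=r(k+w),\qquad c_r=-2rcw,\label{con}\\
\beta_t=rc\ip PQ,\label{mom}
\end{gather}
with $\beta=0$ and $c=1$ on the axis. From \eqref{evo} we obtain the balance laws
\begin{align}
\partial_t(rk)&=\partial_r(rc\ip PQ)+rc_r\ip PQ-rc\ip bP,\label{bal1}\\
\partial_t(r\ip PQ)&=\partial_r(rck)+\tfrac c2(|Q|^2-|P|^2)+rc_rk-rc\ip bQ.\label{bal2}
\end{align}

It suffices to solve \eqref{evo} and \eqref{con}. Indeed, by \eqref{con} and \eqref{bal1} the function $\Delta=\beta_t-rc\ip PQ$ satisfies $\Delta_r=2rw\Delta$. It vanishes on the axis, so \eqref{mom} holds. The $t\theta$ and $r\theta$ Einstein equations hold identically, and the $\theta\theta$ equation follows from the radial component of the contracted Bianchi identity.

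We also need the characteristic form of \eqref{evo}. Put
\[
L=\partial_t+c\,\partial_r,\quad \Lb=\partial_t-c\,\partial_r,\quad f=r^{1/2}(P-Q),\quad h=r^{1/2}(P+Q).
\]
The integral curves of $L$ and $\Lb$ are called outgoing and incoming rays. We have $|f|^2+|h|^2=4rk$ and
\begin{gather}
D_Lf=\frac c{2r}h-c_rf-cr^{1/2}b,\qquad D_{\Lb}h=-\frac c{2r}f+c_rh-cr^{1/2}b,\label{char}\\
L\beta=c\big(\tfrac12|h|^2+rw\big),\qquad \Lb\beta=-c\big(\tfrac12|f|^2+rw\big).\label{flux}
\end{gather}

\subsection{Local existence and continuation}
By \eqref{con} we have $c\le1$, and the values of $\beta,c$ at $(t,r)$ depend only on the fields at time $t$ and smaller radii. We may therefore work on the truncated cones
\[
\mathcal C(R,t_*)=\{0\le t<t_*,\ r\le R-t\},\qquad 0<t_*\le R-1.
\]
Let $Z=(U,P,\nabla_xU)$, written in the global coordinates of $\mathcal N$. In the next lemma norms are taken over the disc $\{r\le R-t\}$.

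\begin{lemma}\label{local}
For each $R>1$ the system \eqref{evo}, \eqref{con} has a unique smooth solution with the given data on some $\mathcal C(R,t_*)$. If $t_*<R-1$ and $\|\beta\|_\infty+\|U\|_\infty+\|Z\|_{H^1}$ is bounded on $[0,t_*)$, then the solution extends beyond $t_*$.
\end{lemma}

\begin{proof}
Let $\Gamma$ denote the Christoffel symbols of $\mathcal N$. The equations
\begin{gather*}
U_t=cP,\qquad \partial_t\nabla U=\nabla(cP),\\
P_t=\operatorname{div}(c\nabla U)+c\,\Gamma(U)(\nabla U,\nabla U)-c\,\Gamma(U)(P,P)-cb
\end{gather*}
form a symmetric hyperbolic system for $Z$ with speed $c\le1$. Its coefficients are given by \eqref{beta} and $\log c=-2\int_0^rw\,r'dr'$.

On radial functions the operator $\mathcal I\psi=\int_0^r\psi\,r'dr'$ satisfies $\nabla\mathcal I\psi=x\psi$ and $|\mathcal I\psi|\le\|\psi\|_{L^1}$, so it gains one derivative. Consider a set on which $\|Z\|_{H^2}$ and $\beta$ are bounded. On it the map $Z\mapsto(\beta,c)$ is Lipschitz from $L^2$ to $H^1\cap L^\infty$, and the Moser inequalities give $\|(\beta,c)\|_{H^{s+1}}\lesssim1+\|Z\|_{H^s}$ for integers $s\ge2$. The usual iteration for symmetric hyperbolic systems \cite[Chapter 2]{Ma} is therefore bounded in $H^2$ and contracts in $L^2$ for a short time, and higher norms obey linear Gronwall inequalities. This gives a unique smooth solution, which continues as long as $\|Z\|_{H^2}$ and $\beta$ stay bounded.

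Now assume the bounds in the statement. Then $Z$ is bounded in $L^p$ for all $p<\infty$. From $\nabla\beta=x(k+w)$ and $\nabla c=-2xcw$ we get
\[
\|\nabla c\|_\infty+\|\nabla\beta\|_{L^p}+\|\nabla^2c\|_{L^p}\le C_p,\qquad
\|\nabla^2\beta\|_{L^2}+\|\nabla^3c\|_{L^2}\lesssim1+\|Z\|_\infty.
\]
Also $\|\nabla Z\|_{L^4}^2\lesssim\|Z\|_{H^2}$. Differentiating the system twice, we obtain
\[
\frac d{dt}\|Z\|_{H^2}^2\lesssim(1+\|Z\|_\infty^2)(1+\|Z\|_{H^2}^2).
\]
On bounded subsets of $H^1$ the Brezis-Gallouet inequality \cite{BG} states that $\|Z\|_\infty^2\lesssim\log(2+\|Z\|_{H^2})$. Hence $\|Z\|_{H^2}$ is bounded on $[0,t_*)$.
\end{proof}

\section{Energy estimates}
In this section we consider a smooth solution on a truncated cone or on $\{t\ge0\}$, with $\beta\le B$ at $t=0$.

\subsection{Monotonicity of energy}
By \eqref{con}, $\beta(t,r)$ is the energy in the disc of radius $r$. By \eqref{flux} it does not increase along incoming rays, and each of these can be followed back to $t=0$. Consequently
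\begin{equation}\label{energy}
0\le\beta(t,r)=\int_0^r(k+w)r'dr'\le B,\qquad e^{-2B}\le c\le1,\qquad c_r\le0.
\end{equation}
Moreover, on a segment of an incoming ray with past endpoint $(t_1,r_1)$,
\begin{equation}\label{influx}
\int|f|^2\,|dr|\le2\beta(t_1,r_1).
\end{equation}
The following lemma replaces the lower bound for $\gamma$ used in \cite{CZ1,CZ2}.

\begin{lemma}\label{point}
Let $\Lambda=2+t+r+r^{-1}$. For every $\eps>0$,
\[
e^{|\gamma|}+w+|b|+|A|/r\le C_\eps\Lambda^\eps,
\]
where $C_\eps$ depends only on $\eps,B,V$ and $U(0,1)$.
\end{lemma}

\begin{proof}
The incoming ray through $(t,r)$ starts at a point $(0,r_1)$ with $r\le r_1\le r+t$. Along it $|dU|=r^{-1/2}|f||dr|$. We apply the Cauchy-Schwarz inequality on this ray and on the initial surface to get
\[
\dist(U(t,r),U(0,1))\le(2B\log(r_1/r))^{1/2}+(2B|\log r_1|)^{1/2}.
\]
Thus $|\gamma|+|\phi|\lesssim(\log\Lambda)^{1/2}$. Since $w+|b|\lesssim e^{-2\gamma}(V+|\nabla V|)$, the first three bounds follow from \eqref{V}. By \eqref{twist} we have $|A_r|\le\sqrt2\,re^{-2\gamma}|P|$, so
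\begin{equation}\label{A}
|A(t,r)|\lesssim\Big(\int_0^re^{-4\gamma}r'dr'\Big)^{1/2}.
\end{equation}
This gives the last bound, because $\Lambda(t,r')\le(r/r')\Lambda(t,r)$ for $r'\le r$.
\end{proof}

\subsection{A Morawetz estimate for large energy}

\begin{proposition}\label{morawetz}
There are $\delta\in(0,\frac14]$ and $C$, depending only on $B$, with the following property. Let $0<\rho\le1$, and suppose that the solution is defined and satisfies $w+|b|\le Mr^{-1/4}$ on $[t_1,t_2]\times[0,\rho]$. Then
\[
\int_{t_1}^{t_2}\!\!\int_0^\rho\Big(\frac r\rho\Big)^{-\delta}k\,r\,dr\,dt\le C(\rho+t_2-t_1)\Big(\sup_{[t_1,t_2]}\beta(t,\rho)+M\rho\Big).
\]
\end{proposition}

\begin{proof}
After subdividing the time interval we may assume $t_2-t_1\le\rho$. Put
\begin{gather*}
y=r/\rho,\qquad q=y^{-\delta}-1,\qquad \beta_*=\sup_{[t_1,t_2]}\beta(t,\rho),\qquad H=\rho(\beta_*+M\rho),\\
S_P=\iint cy^{-\delta}|P|^2r\,dr\,dt,\qquad S_Q=\iint cy^{-\delta}|Q|^2r\,dr\,dt.
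\end{gather*}
Radial integrals run over $[0,\rho]$ unless limits are shown.

First we multiply \eqref{bal2} by $rq$, which lies in $[0,\rho]$ and vanishes at both ends. This gives
\begin{align*}
\frac d{dt}\int r^2q\ip PQ\,dr={}&-\frac12\int cy^{-\delta}\big((2-\delta)|P|^2-\delta|Q|^2\big)r\,dr\\
&+\int c|P|^2r\,dr+\int r^2q\big(c_rk-c\ip bQ\big)dr.
\end{align*}
We integrate in time and use \eqref{energy}, including the sign of $c_r$, to obtain
\begin{equation}\label{SP}
S_P\le\delta S_Q+C(B)H.
\end{equation}

Next we define a vector field $Y$ along $U$ by
\[
D_rY=qQ,\qquad Y(t,\rho)=0.
\]
Both $Y$ and $D_tY$ are continuous up to the axis. By the Cauchy-Schwarz inequality,
\begin{equation}\label{Y}
|Y|\le(2\beta_*)^{1/2}\Big(\int_r^\rho y^{-2\delta}\frac{dr'}{r'}\Big)^{1/2}\le(\beta_*/\delta)^{1/2}y^{-\delta}.
\end{equation}
Pairing the first equation of \eqref{evo} with $rY$, we find
\begin{equation}\label{idY}
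\int cq|Q|^2r\,dr=-\frac d{dt}\int\ip PYr\,dr+\int\ip P{D_tY}r\,dr-\int c\ip bYr\,dr.
\end{equation}
By \eqref{Y}, the time integrals of the first and third terms on the right are at most $C(B,\delta)H$.

For the second term write $D_tY=qcP+Y_1$. Then $Y_1(t,\rho)=0$, and the second equation of \eqref{evo} gives
\[
D_rY_1=c\Rm(Q,P)Y-q_rcP.
\]
Here $\Rm$ is the curvature tensor of $\mathcal N$, which satisfies $|\Rm(Q,P)Y|\le2|Q\wedge P||Y|$. Let $J(r)=\int_0^r|P|r'dr'$ and $\|P\|_\delta^2=\int y^{-\delta}|P|^2r\,dr$. Fubini's theorem and \eqref{Y} yield
\[
\int|P||Y_1|r\,dr\le\int J\,|D_rY_1|\,dr\le\int Jy^{-\delta}|P|\Big(\frac\delta r+2\Big(\frac B\delta\Big)^{1/2}|Q|\Big)dr.
\]
Hardy's inequality gives $\int J^2y^{-\delta}r^{-3}dr\le\|P\|_\delta^2$, and the Cauchy-Schwarz inequality gives $J\le ry^{\delta/2}\|P\|_\delta$. We use the former for the first summand. For the second we use the latter and $\int|Q|^2r\,dr\le2B$. The result is
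\[
\int|P||Y_1|r\,dr\le(\delta+3B\delta^{-1/2})\|P\|_\delta^2.
\]
Since $y^{-\delta}=q+1$ and $c\ge e^{-2B}$, integration of \eqref{idY} now gives
\begin{equation}\label{SQ}
S_Q\le e^{2B}(2+3B\delta^{-1/2})S_P+C(B,\delta)H.
\end{equation}
Fix $\delta$ so small that $e^{2B}(2\delta+3B\delta^{1/2})\le\frac12$. Then \eqref{SP} and \eqref{SQ} imply $S_P+S_Q\le C(B)H$, which is the assertion.
\end{proof}

\section{Global regularity}
We consider a smooth solution on $\mathcal C=\mathcal C(R,t_*)$ with $t_*<R-1$, and we verify the bounds required by Lemma \ref{local}. Taking a later slice as the initial one, we may assume $t_*\le\frac12$. In this section constants may depend on $B,R,V$ and the smooth data on that slice, but they are uniform in $\mathcal C$. By Lemma \ref{point},
\begin{equation}\label{wb}
w+|b|\lesssim r^{-1/4}\quad\text{in }\mathcal C.
\end{equation}

\subsection{Non-concentration of energy with a rate}
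As in \cite{CT1}, the energy near the mantle of a backward cone is controlled by the flux through the mantle. We prove a weighted version of this fact and combine it with Proposition \ref{morawetz} in a hole-filling argument.

\begin{proposition}\label{morrey}
There is $\eta\in(0,\frac12]$ such that $\beta(t,r)\lesssim r^\eta$ in $\mathcal C$.
\end{proposition}

\begin{proof}
It suffices to consider a point $(t_0,r_0)$ with $0<r_0\le\frac12$. Let $r=\varrho(t)$, $0\le t\le t_0$, be the incoming ray ending there, so that $\varrho\le1$. Put $\bar c(t)=c(t,\varrho(t))=-\varrho'(t)$ and $F(t)=\beta(t,\varrho(t))$. By \eqref{flux}, $F$ is nonincreasing and $\bar c\,|f|^2\le2|F'|$ on the ray. For $0<\eta\le\frac12$ let
\[
I=\int_0^{t_0}\varrho^{-1-\eta}F\,dt,\qquad I_1=r_0^{-\eta}F(t_0)+\int_0^{t_0}\varrho^{-\eta}|F'|\,dt.
\]
The constants below do not depend on $\eta$, nor on the parameter $y_0\in(0,\frac12]$ introduced in Step 1. Since $F(0)\lesssim\varrho(0)^2$, an integration by parts gives
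\begin{equation}\label{I1}
I_1\le C+\eta I.
\end{equation}

\emph{Step 1: near the axis.} Let $\rho_j=2^{-j}\varrho(0)$. Divide $[0,t_0]$ at the times $\tau_j$ where $\varrho(\tau_j)=\rho_j$. The interval starting at $\tau_j$ has length $O(\rho_j)$, and on it $\beta(t,\rho_{j+1})\le F(\tau_j)$. Proposition \ref{morawetz} with $\rho=\rho_{j+1}$ and \eqref{wb} give
\[
\int_0^{t_0}\varrho^{-1-\eta}\int_0^{y_0\varrho}k\,r\,dr\,dt\lesssim y_0^\delta\sum_j\rho_j^{-\eta}\big(F(\tau_j)+\rho_j\big).
\]
For $j\ge1$ we have $\tau_j-\tau_{j-1}\ge\rho_j$, so $\rho_j^{-\eta}F(\tau_j)\lesssim\int_{\tau_{j-1}}^{\tau_j}\varrho^{-1-\eta}F\,dt$. The term $j=0$ is bounded. Hence
\begin{equation}\label{inner}
\int_0^{t_0}\varrho^{-1-\eta}\int_0^{y_0\varrho}k\,r\,dr\,dt\le Cy_0^\delta(I+1).
\end{equation}

\emph{Step 2: away from the axis.} Now let $y=r/\varrho(t)$, and define
\[
a_0(y)=y^3(1-y)^{-1/2},\qquad a_1(y)=4\int_0^ya_0,\qquad a_2(y)=ya_0(y).
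\]
Then $a_1$ is bounded and $a_1\le a_2\le a_0$. Put
\[
G(t)=\int_0^\varrho\big(a_1|f|^2-a_2|h|^2\big)dr,\qquad X(t)=\int_0^\varrho a_0\big(|f|^2+|h|^2\big)dr.
\]
We have $|G|\le X$, $G\le CF$ and $X(0)\lesssim\varrho(0)^2$. By \eqref{char},
\begin{align*}
G'={}&\int_0^\varrho\Big((La_1)|f|^2-(\Lb a_2)|h|^2+\frac cr(a_1+a_2)\ip fh\Big)dr-2a_1(1)\bar c\,|f|^2(t,\varrho)\\
&-\int_0^\varrho c_r\big(a_1|f|^2+a_2|h|^2\big)dr-2\int_0^\varrho cr^{1/2}\ip b{a_1f-a_2h}\,dr.
\end{align*}
The singular weight $a_2$ leaves no boundary term. Indeed, if we cut the integral at $y=1-\eps$, that term has size $a_2|h|^2|c-(1-\eps)\bar c|=O(\eps^{1/2})$.

Since $c\ge\bar c$ for $r\le\varrho$,
\[
Ly=\frac{c+y\bar c}\varrho\ge\frac c\varrho,\qquad -\Lb y=\frac{c-y\bar c}\varrho\ge\frac{c(1-y)}\varrho.
\]
Also $(1-y)a_2'=(4(1-y)+\frac y2)a_0\ge\frac12a_0$ and $(a_1+a_2)/r\le2a_0/\varrho$. So the first integrand in $G'$ is at least
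\[
\frac{ca_0}\varrho\Big(4|f|^2+\frac12|h|^2-2|f||h|\Big)\ge\frac{ca_0}{6\varrho}\big(|f|^2+|h|^2\big).
\]
The term containing $c_r$ is nonnegative. By \eqref{wb} the term containing $b$ is $O((\varrho X)^{1/2})$. Thus, with $\kappa=e^{-2B}/12$,
\[
G'\ge\kappa X/\varrho-C|F'|-C\varrho^2.
\]
For $\eta\le\kappa/2$ it follows that
\[
(\varrho^{-\eta}G)'\ge\tfrac\kappa2\varrho^{-1-\eta}X-C\varrho^{-\eta}|F'|-C,
\]
and therefore
\begin{equation}\label{outer}
\int_0^{t_0}\varrho^{-1-\eta}X\,dt\le C(I_1+1).
\end{equation}

\emph{Step 3: conclusion.} By \eqref{energy} and \eqref{wb},
\[
F\le\int_0^{y_0\varrho}k\,r\,dr+y_0^{-3}X+C\varrho^{7/4}.
\]
Together with \eqref{I1}, \eqref{inner} and \eqref{outer}, this gives
\[
I\le C(y_0^\delta+\eta y_0^{-3})I+Cy_0^{-3}.
\]
We choose first $y_0$ and then $\eta$ so that the coefficient of $I$ on the right is at most $\frac12$. As $r_0>0$, the integral $I$ is finite, so $I\lesssim1$. Then $r_0^{-\eta}\beta(t_0,r_0)\le I_1\lesssim1$.
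\end{proof}

\begin{corollary}\label{incoming}
Let $\nu=\eta/4$. In $\mathcal C$ the map $U$ is bounded and $|P+Q|\lesssim r^{2\nu-1}$.
\end{corollary}

\begin{proof}
On a slice, the integral of $|Q|\,dr$ over $\rho\le r\le2\rho$ is $O(\rho^{2\nu})$. We sum over dyadic $\rho$ and use the bound for $\dist(U(t,1),U(0,1))$ from the proof of Lemma \ref{point}. As $\mathcal N$ is complete, $U$ stays in a compact set.

By \eqref{char} and $c_r\le0$ we have $\Lb|h|\le c|f|/(2r)+cr^{1/2}|b|$. By \eqref{influx} and Proposition \ref{morrey}, the integral of $r^{-1}|f||dr|$ over the part of an incoming ray with $\rho\le r\le2\rho$ is $O(\rho^{2\nu-1/2})$. Integrating from $t=0$ and summing over $\rho=r,2r,4r,\dots$, we get $|h|\lesssim r^{2\nu-1/2}$.
\end{proof}

\subsection{Estimate for the second derivatives}

\begin{proposition}\label{H2}
The norm $\|Z\|_{H^1}$ is bounded on $[0,t_*)$.
\end{proposition}

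\begin{proof}
Radial integrals now run over $[0,R-t]$. Put
\[
\psi=r^{1/2}Q,\quad \xi=r^{1/2}D_rP,\quad \zeta=D_r\psi,\quad
e_\pm=\frac12|\xi|^2+\frac12|\zeta|^2\pm\frac{3|\psi|^2}{8r^2}.
\]
Differentiating \eqref{evo}, we obtain
\[
D_t\xi=c\Big(D_r\zeta-\frac{3\psi}{4r^2}\Big)+\mathcal R_1,\qquad D_t\zeta=cD_r\xi+\mathcal R_2,\qquad D_t\psi=c\xi+r\mathcal R_3,
\]
where
\begin{align*}
\mathcal R_1&=c_r\Big(\zeta+\frac\psi{2r}\Big)+r^{1/2}D_r(c_rQ-cb)+cr^{1/2}\Rm(P,Q)P,\\
\mathcal R_2&=c_r\xi+D_r(c_rr^{1/2}P)+c\Rm(P,Q)\psi,\qquad \mathcal R_3=c_rr^{-1/2}P.
\end{align*}
With $\mathcal R=|\mathcal R_1|+|\mathcal R_2|+|\mathcal R_3|$ it follows that
\begin{align*}
\partial_te_+&=c\,\partial_r\ip\xi\zeta+O(\mathcal Re_+^{1/2}),\\
\partial_t\ip\xi\zeta&=c\,\partial_re_--\frac{3c|\psi|^2}{4r^3}+O(\mathcal Re_+^{1/2}).
\end{align*}

Let $\chi=\frac12(r/R)^\nu$ and $\mathcal E(t)=\int(e_++\chi\ip\xi\zeta)\,dr$, which is comparable to $\int e_+dr$. In computing $\mathcal E'$ there is no boundary term on the axis, where $e_+=O(r)$. The term at $r=R-t$ is at most $-(1-c\chi-|c-\chi|)e_+$, which is nonpositive because $c,\chi\in[0,1]$. Moreover
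\[
\chi_re_-+\frac{3\chi|\psi|^2}{4r^3}\ge\frac{\nu\chi}re_+,
\]
and $|c_r|\lesssim r$ since $U$ is bounded. Hence, for some $\kappa_1>0$,
\begin{equation}\label{E2}
\mathcal E'+\kappa_1\int r^{\nu-1}e_+dr\le C\mathcal E+C\int\mathcal Re_+^{1/2}dr.
\end{equation}

We estimate $\mathcal R$. By \eqref{con} and the boundedness of $U$,
\[
|w_r|+|D_rb|\lesssim1+rk+k^{1/2},\qquad |c_{rr}|\lesssim1+rk.
\]
In the curvature terms we use $|P\wedge Q|\le|P+Q||Q|$, $|P|\le|P+Q|+|Q|$ and Corollary \ref{incoming}. This gives
\begin{equation}\label{R}
\mathcal R\lesssim e_+^{1/2}+(1+rk)^{3/2}+r^{4\nu-2}|\psi|+r^{2\nu-3/2}|\psi|^2.
\end{equation}

For the second term choose $r_1\in[\frac12,1]$ with $r_1k(t,r_1)\le2B$, and integrate $\partial_r(rk)=k+rk_r$ from $r_1$. The summand $k$ has a favourable sign for $r<r_1$, and its integral over $r>r_1$ is at most $2B$. Also $\int r|k_r|dr\lesssim\mathcal E^{1/2}$. Thus $\sup_r rk\lesssim1+\mathcal E^{1/2}$, and by \eqref{energy}
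\[
\int(1+rk)^3dr\lesssim1+\mathcal E.
\]

For the last two terms in \eqref{R} let $\mathcal M=\int r^{2\nu-1}e_+dr$. Clearly $\int r^{4\nu-2}|\psi|e_+^{1/2}dr\lesssim\mathcal M$. Since $\psi=O(r^{3/2})$ at the axis and $r^{2\nu-2}$ is decreasing,
\[
\sup_rr^{2\nu-2}|\psi|^2\le2\int r^{2\nu-2}|\psi||\zeta|\,dr\lesssim\mathcal M.
\]
Therefore
\[
\int r^{2\nu-3/2}|\psi|^2e_+^{1/2}dr\le\Big(\int|\psi|^2dr\Big)^{1/2}\sup_r\big(r^{\nu-1}|\psi|\big)\,\mathcal M^{1/2}\lesssim\mathcal M.
\]

So the right side of \eqref{E2} is $O(1+\mathcal E+\mathcal M)$. For any $\rho>0$ we have $\mathcal M\le\rho^\nu\int r^{\nu-1}e_+dr+C_\rho\mathcal E$. Taking $\rho$ small gives $\mathcal E'\le C(1+\mathcal E)$, so $\mathcal E$ is bounded.

It follows that $D_rP$, $D_rQ$ and $Q/r$ are bounded in $L^2(r\,dr)$. In particular $|P|$ and $|Q|$ are bounded in $H^1$ of the disc, hence in $L^4$. This controls the Christoffel terms, and so $Z$ is bounded in $H^1$.
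\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Lemma \ref{local}, \eqref{energy}, Corollary \ref{incoming} and Proposition \ref{H2}, the solution exists on $\mathcal C(R,R-1)$ for each $R>1$. By uniqueness these solutions fit together on $\{t\ge0\}$. The symmetry $(t,P)\mapsto(-t,-P)$ gives the solution for $t\le0$, and \eqref{energy} holds for all $t$. Section 2.1 then provides the solution of \eqref{ES}.

Along a causal curve $|dx/dt|\le e^\alpha\le e^B$. So $x$ stays bounded on bounded time intervals, and then $|dz/dt|$ is bounded too. Hence $t$ takes every real value on an inextendible causal curve, and its level sets are Cauchy surfaces.
\end{proof}

\section{Null coordinates}
From now on we work with the global solution. We write $a\approx a'$ if $a\lesssim a'\lesssim a$.

\subsection{Construction and estimate for the Jacobian}
The construction is similar to \cite[Section 4]{CZ1}, with both coordinates normalised on the axis. Let $u(t,r)$ be the time at which the outgoing ray through $(t,r)$ leaves the axis, and $v(t,r)$ the time at which the incoming ray reaches it. By \eqref{energy} they are defined everywhere, and $(u,v)$ maps $\{r\ge0\}$ bijectively onto $\{u\le v\}$.

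\begin{lemma}\label{jac}
We have $g=-e^{2\lambda}du\,dv+r^2d\theta^2$ with $|\lambda|\le\beta$. The functions $-r_u,r_v,t_u,t_v$ lie between positive constants depending only on $B$, and
\begin{equation}\label{nullflux}
r(|U_u|^2+W)\lesssim-\beta_u,\qquad r(|U_v|^2+W)\lesssim\beta_v.
\end{equation}
\end{lemma}

\begin{proof}
On the axis $-u_r=v_r=1$. Differentiating $Lu=\Lb v=0$ gives
\[
L\log|u_r|=2rcw,\qquad \Lb\log v_r=-2rcw.
\]
Comparison with \eqref{flux} shows that $\log|u_r|$ and $\log v_r$ lie in $[0,2\beta]$. From $du=|u_r|(c\,dt-dr)$ and $dv=v_r(c\,dt+dr)$ we obtain
\[
e^{2\lambda}=\frac{e^{2\beta}}{|u_r|v_r},\qquad \partial_u=\frac{\Lb}{2c|u_r|},\qquad \partial_v=\frac L{2cv_r}.
\]
All assertions now follow from \eqref{flux} and \eqref{energy}.
\end{proof}

\subsection{The equations in null coordinates}
Equations \eqref{twist} and \eqref{EWM} imply
\begin{gather*}
r_{uv}=\tfrac12re^{2\lambda}W,\qquad \lambda_{uv}=-\tfrac12\ip{U_u}{U_v}+\tfrac14e^{2\lambda}W,\\
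\gamma_{uv}=-\frac{r_u\gamma_v+r_v\gamma_u}{2r}-\tfrac12e^{-4\gamma}\omega_u\omega_v+\tfrac14e^{2\lambda}W,\\
A_u=-re^{-4\gamma}\omega_u,\qquad A_v=re^{-4\gamma}\omega_v,\qquad 2A_{uv}=(re^{-4\gamma})_u\omega_v-(re^{-4\gamma})_v\omega_u.
\end{gather*}
Consequently
\begin{equation}\label{mixed}
\frac{|r_{uv}|}r+|\lambda_{uv}|+|\gamma_{uv}|+\frac{e^{2\gamma}|A_{uv}|}r\lesssim\mathcal Q:=|U_u||U_v|+\frac{|U_u|+|U_v|}r+W.
\end{equation}

\subsection{Estimates on energy flux}

\begin{lemma}\label{rect}
Let $\mathcal D=[u_0,u_1]\times[v_0,v_1]$ be a rectangle on which $r\approx\rho$. Put $\bar\beta=\sup_{\mathcal D}\beta$ and $d=((u_1-u_0)/\rho)^{1/2}$. Then $d\lesssim1$ and
\[
\sup_{v_0\le v\le v_1}\int_{u_0}^{u_1}|U_u|\,du+\iint_{\mathcal D}\mathcal Q\,du\,dv\lesssim\bar\beta^{1/2}d.
\]
The same holds with $u$ and $v$ exchanged. Furthermore,
\begin{equation}\label{strip}
\int_{v_0}^\infty\!\!\int_{u_0}^{u_1}\mathcal Q\,du\,dv\lesssim d.
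\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{jac} both sides of $\mathcal D$ have length $O(\rho)$. By \eqref{nullflux}, the integrals $\int(|U_u|^2+W)du$ and $\int(|U_v|^2+W)dv$ over null segments in $\mathcal D$ are $O(\bar\beta/\rho)$. Hence
\[
\iint_{\mathcal D}|U_u|^2\lesssim\bar\beta,\qquad \iint_{\mathcal D}(|U_v|^2+W)\lesssim\bar\beta d^2,\qquad \iint_{\mathcal D}r^{-2}\lesssim d^2.
\]
The first estimate follows from the Cauchy-Schwarz inequality and $\bar\beta\le B$.

On the strip in \eqref{strip} we have $r\approx\rho+v-v_0$. We cut it into rectangles on which $r\approx2^l\rho$, $l\ge0$. The $l$-th rectangle contributes $O(2^{-l/2}d)$, and we sum over $l$.
\end{proof}

\section{Causal geodesic completeness}
By time reversal it is enough to prove future completeness. Fix an inextendible future directed causal geodesic with affine parameter $s$. By Theorem \ref{thmA} it can be parametrised by $t\in\R$, and we must show that $s(t)\to\infty$ as $t\to\infty$. We write $r(t)$ for its radius, so that $|r'(t)|\le1$ off the axis. Constants may now depend on the solution and on the geodesic.

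\subsection{Bounds near the axis at most times}

\begin{lemma}\label{good}
For large $T$ there is a closed set $\mathcal G_T\subset[0,T]$ of measure $T-o(T)$ such that
\[
\sup_{t\in\mathcal G_T}\beta(t,5T^{-1/4})\to0\quad\text{as }T\to\infty,
\]
and such that, for every $\eps>0$,
\[
e^{|\gamma|}+|A|/r\le C_\eps T^\eps\qquad\text{for }t\in\mathcal G_T,\ 0\le r\le2T.
\]
\end{lemma}

\begin{proof}
Apply Proposition \ref{morawetz} with $\rho=1$. By Lemma \ref{point} we can take $M=CT^{\delta/16}$, so $\int_0^T\int_0^1r^{1-\delta}k\,dr\,dt\lesssim T^{1+\delta/16}$. Hence
\[
\mathcal G_T=\Big\{t\in[0,T]:\int_0^1r^{1-\delta}k\,dr\le T^{\delta/8}\Big\}
\]
has measure $T-o(T)$. For $t\in\mathcal G_T$ and $\rho=T^{-1/4}$ we have
\[
\int_0^{5\rho}k\,r\,dr\lesssim\rho^\delta T^{\delta/8}=T^{-\delta/8},\qquad \int_0^\rho|Q|\,dr\lesssim\rho^{\delta/2}T^{\delta/16}\le1.
\]
Also $\int_0^{5\rho}w\,r\,dr\to0$ uniformly, by Lemma \ref{point}. This proves the first claim.

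Lemma \ref{point} bounds $e^{|\gamma|}$ for $\rho\le r\le2T$, and the estimate for $Q$ extends the bound to $r\le\rho$. The bound for $A$ follows from \eqref{A}.
\end{proof}

\subsection{The geodesic equations}
The momenta $\ell=p_\theta$ and $p=p_z$ are conserved, and so is the mass $\mu\ge0$ defined by $\gf^{ab}p_ap_b=-\mu^2$.

The axis is the fixed point set of the rotations, hence totally geodesic. So the geodesic either lies in the axis or meets it at isolated times. In the first case
\[
\frac{ds}{dt}=e^{-\gamma}(\mu^2+e^{-2\gamma}p^2)^{-1/2}\gtrsim T^{-1/2}\quad\text{on }\mathcal G_T,
\]
and $s(T)\to\infty$. We exclude this case from now on.

Off the axis, introduce the $\R^3$-valued function
\[
\Xi(u,v)=\big(\ell-pA,\ p\,re^{-2\gamma},\ \mu\,re^{-\gamma}\big).
\]
By \eqref{metric}, the geodesic Hamiltonian is
\[
\tfrac12\big(\gf^{ab}p_ap_b+\mu^2\big)=\tfrac12e^{2\gamma-2\lambda}\big(e^{2\lambda}r^{-2}|\Xi|^2-4p_up_v\big),
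\]
and it vanishes along the geodesic. Let a dot denote $d/d\tau$, where $ds=e^{2\lambda-2\gamma}d\tau$. Hamilton's equations give $\dot u=-2p_v$, $\dot v=-2p_u$ and
\begin{equation}\label{geo}
\dot u\dot v=e^{2\lambda}r^{-2}|\Xi|^2,\qquad \ddot v=\partial_u\big(e^{2\lambda}r^{-2}|\Xi|^2\big),\qquad \ddot u=\partial_v\big(e^{2\lambda}r^{-2}|\Xi|^2\big).
\end{equation}

Suppose $\ell=p=\mu=0$. Then $\dot u$ and $\dot v$ are locally constant off the axis, and one of them is zero. An incoming ray reaches the axis in finite time, so the geodesic eventually follows an outgoing ray. There $r\approx t$ for large $t$, and Lemma \ref{point} gives $ds/dt\approx e^{-2\gamma}\gtrsim t^{-1/2}$. This geodesic is complete.

We may thus assume $(\ell,p,\mu)\ne0$. Then $\Xi\ne0$ for $r>0$. Define a function $\sigma(u,v)$, and the rapidity $\vartheta$ along the geodesic, by
\[
\sigma=\lambda+\log|\Xi|-\log r,\qquad \dot v=e^{\sigma+\vartheta},\qquad \dot u=e^{\sigma-\vartheta}.
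\]
Equations \eqref{geo} become
\begin{equation}\label{rap}
d\vartheta=\sigma_u\,du-\sigma_v\,dv,\qquad d\log\dot v=2\sigma_u\,du.
\end{equation}
By Lemma \ref{jac} we have $dt\approx du+dv$, so
\begin{equation}\label{ds}
\frac{ds}{dt}\approx\frac{re^{-2\gamma}}{|\Xi|\cosh\vartheta}.
\end{equation}
The same lemma provides constants $\vartheta_*>0$ and $\kappa_*\in(0,1)$ such that
\begin{equation}\label{fast}
r'(t)\ge\kappa_*\ \text{ if }\vartheta\ge\vartheta_*,\qquad r'(t)\le-\kappa_*\ \text{ if }\vartheta\le-\vartheta_*.
\end{equation}

A \emph{step} is a piece of the geodesic over an interval $[t_0,t_1]$ with $r_0=r(t_0)>0$ and $t_1-t_0\le r_0/2$. It is \emph{full} if equality holds. Let $(u_0,v_0)$ and $(u_1,v_1)$ be its endpoints. Since $u_1\le t_1-r(t_1)\le t_0<v_0$, the rectangle $\mathcal D=[u_0,u_1]\times[v_0,v_1]$ does not meet the axis. Its points lie causally between the two endpoints, so $t_0\le t\le t_1$ and $|r-r_0|\le r_0/2$ on $\mathcal D$. We define $\bar\beta$ and $d$ as in Lemma \ref{rect}, with $\rho=r_0$, and put
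\[
\bar\jmath=\sup_{\mathcal D}\frac{(\Xi_2^2+\Xi_3^2)^{1/2}}{|\Xi|}\le1.
\]

\begin{lemma}\label{step}
The following statements hold, with constants independent of the step.
\begin{enumerate}
\item[(i)] $|\vartheta(t_1)-\vartheta(t_0)|\le C$.
\item[(ii)] There are $\eps_0,\kappa_0>0$ such that $\vartheta(t_1)-\vartheta(t_0)\ge\kappa_0$ for every full step with $\bar\beta+\bar\jmath\le\eps_0$.
\item[(iii)] For every $v_*\ge v_1$,
\[
\log\dot v(t_1)-\log\dot v(t_0)=2\lambda(u_1,v_*)-2\lambda(u_0,v_*)+O(e^{-\vartheta(t_0)}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a smooth function $\Psi(u,v)$ and $v_*\ge v_1$, Green's formula gives
\begin{equation}\label{green}
\Big|\int_{\rm step}\Psi_u\,du-\Psi(u_1,v_*)+\Psi(u_0,v_*)\Big|\le\int_{v_0}^{v_*}\!\!\int_{u_0}^{u_1}|\Psi_{uv}|\,du\,dv.
\end{equation}
By the formulas of Section 5.2, on $\mathcal D$ we have
\[
\frac{|\Xi_u|}{|\Xi|}\lesssim\bar\jmath\Big(|U_u|+\frac1r\Big),\qquad
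\frac{|\Xi_v|}{|\Xi|}\lesssim\bar\jmath\Big(|U_v|+\frac1r\Big),\qquad
\frac{|\Xi_{uv}|}{|\Xi|}\lesssim\mathcal Q.
\]
Here the derivatives of $\Xi_1$ are measured against $|\Xi_2|$; for example $|pA_u|\lesssim|\Xi_2||U_u|$. It follows that $|(\log|\Xi|)_{uv}|\lesssim\mathcal Q+\bar\jmath r^{-2}$.

We apply \eqref{green} with $v_*=v_1$. By \eqref{mixed}, Lemma \ref{rect} and $|\lambda|\le\beta$,
\begin{equation}\label{pieces}
\Big|\int_{\rm step}(\log|\Xi|)_u\,du\Big|\lesssim(\bar\beta^{1/2}+\bar\jmath)d,\qquad
\Big|\int_{\rm step}\lambda_u\,du\Big|\lesssim\bar\beta^{1/2}.
\end{equation}
In the same way the corresponding $dv$ integrals are $O(\bar\beta^{1/2}+\bar\jmath)$. Hence \eqref{rap} gives
\[
\vartheta(t_1)-\vartheta(t_0)=\int_{\rm step}\frac{r_v\,dv-r_u\,du}r+O(\bar\beta^{1/2}+\bar\jmath).
\]
By Lemma \ref{jac} the integral is comparable to $(t_1-t_0)/r_0$. This proves (i) and (ii).

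Since $du=e^{-2\vartheta}dv$, (i) implies $d\lesssim e^{-\vartheta(t_0)}$. In the second equation of \eqref{rap}, the term $\log|\Xi|$ contributes $O(d)$ by \eqref{pieces}, and $\log r$ contributes $O(d^2)$. For $\lambda$ we use \eqref{green} and \eqref{strip}. This proves (iii).
\end{proof}

Let
\[
\mathcal O_\pm=\{t>0:\ r(t)>0,\ \pm\vartheta(t)>\vartheta_*\}.
\]
These sets are open. We distinguish two cases, according to whether or not $\mathcal O_+$ contains all large times.

\subsection{Escaping geodesics}

\begin{proposition}\label{escape}
If $\mathcal O_+$ contains all large times, then $s(t)\to\infty$.
\end{proposition}

\begin{proof}
By \eqref{fast} there is $t_0\ge2$ such that $\vartheta>\vartheta_*$ and $r(t)\approx t$ for $t\ge t_0$. By Lemma \ref{point}, along this part of the geodesic
\[
\sigma\le\tfrac14\log t+C,\qquad e^{-2\gamma}\gtrsim t^{-1/4}.
\]
Divide it into full steps at the times $t_{i+1}=t_i+r(t_i)/2$. These grow geometrically, so $i\lesssim\log t_i$.

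For $j\le N$, sum Lemma \ref{step}(iii) over $j\le i<N$ with the common value $v_*=v(t_N)$. The terms containing $\lambda$ telescope, and $\lambda$ is bounded. Thus
\[
\log\dot v(t_N)\le\sigma(t_j)+\vartheta(t_j)+C+C\sum_{j\le i<N}e^{-\vartheta(t_i)}.
\]
Given $\Theta\ge\vartheta(t_0)$, let $j$ be the last index not exceeding $N$ with $\vartheta(t_j)\le\Theta$. The sum is then at most $1+Ne^{-\Theta}$, and
\[
\log\dot v(t_N)\le\big(\tfrac14+Ce^{-\Theta}\big)\log t_N+\Theta+C.
\]
Fixing $\Theta$ large, we get $\dot v(t_N)\lesssim t_N^{1/2}$. By Lemma \ref{step}(iii), $\log\dot v$ varies by $O(1)$ within each of these steps, so $\dot v\lesssim t^{1/2}$ for all $t\ge t_0$. Finally $dv\approx dt$ because $\vartheta>0$, and
\[
ds=e^{2\lambda-2\gamma}\,\frac{dv}{\dot v}\gtrsim t^{-3/4}dt.\qedhere
\]
\end{proof}

\subsection{Geodesics which do not escape}
We first show that such a geodesic has bounded rapidity most of the time.

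\begin{lemma}\label{slow}
There is $\Theta$ such that, for every $T>0$ with $T\notin\mathcal O_+$,
\[
\big|\{t\in[0,T]:\ r(t)>0,\ |\vartheta(t)|>\Theta\}\big|\le T/10.
\]
\end{lemma}

\begin{proof}
Let $\mathcal J$ be a component of $\mathcal O_+\cap(0,T)$ or of $\mathcal O_-\cap(0,T)$. By \eqref{fast} the radius is monotone on $\mathcal J$, with $\kappa_*\le|r'|\le1$. Let $\hat t$ be the endpoint at which it is largest, and let $\hat r=r(\hat t)>0$.

For $\mathcal O_+$ this is the right endpoint, and $\vartheta(\hat t)=\vartheta_*$ because $T\notin\mathcal O_+$. For $\mathcal O_-$ it is the left endpoint, and either $\vartheta(\hat t)=-\vartheta_*$ or $\hat t=0$. In all cases $|\vartheta(\hat t)|\le C$.

A full step in $\mathcal J$ changes $\log r$ by at least $\log(1+\kappa_*/2)$ in absolute value. So the interval between $t\in\mathcal J$ and $\hat t$ is covered by at most $1+C\log(\hat r/r(t))$ steps. By Lemma \ref{step}(i),
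\[
|\vartheta(t)|\le C+C\log\frac{\hat r}{r(t)}\qquad\text{on }\mathcal J.
\]
Choose $\Theta>\vartheta_*$ so large that $|\vartheta(t)|>\Theta$ forces $r(t)\le\kappa_*\hat r/20$. Such times fill a subset of $\mathcal J$ of measure at most $\hat r/20$. If there are any, then $|\mathcal J|\ge\hat r/2$. So they fill at most a tenth of $\mathcal J$, and we sum over the components.
\end{proof}

If $\ell\ne0$, the right side of \eqref{ds} is also small when $r$ is small. The next lemma shows that the geodesic spends little time circling close to the axis.

\begin{lemma}\label{circle}
Let $\ell\ne0$ and fix $\Theta$. For large $T$ the set
\[
\mathcal B_T=\{t\in\mathcal G_T:\ |\vartheta(t)|\le\Theta,\ r(t)\le T^{-1/2}\}
\]
has measure $O(T^{3/4})$.
\end{lemma}

\begin{proof}
Since $\ell\ne0$, the geodesic never meets the axis, and $\mathcal B_T$ is closed. Let $\rho=T^{-1/4}$ and $t_0\in\mathcal B_T$. On $[t_0,t_0+\rho]$ we have $0<r(t)\le2\rho$. Cover this interval by finitely many consecutive full steps $[t_i,t_{i+1}]$, beginning at $t_0$. Their rectangles lie in the region
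\[
\{t_0\le t\le t_0+2\rho,\ r\le3\rho\}.
\]

In this region $\beta\le\beta(t_0,5\rho)$, by monotonicity in $r$ and along incoming rays. This tends to zero by Lemma \ref{good}. By Lemma \ref{point} we also have there
\[
|\Xi-(\ell,0,0)|\lesssim r\Lambda^{1/8}\lesssim T^{-1/8}.
\]
So for large $T$, independently of $t_0$, Lemma \ref{step}(ii) applies to all these steps. It gives $\vartheta(t_i)\ge-\Theta+i\kappa_0$.

Suppose that the $i$-th step meets $\mathcal B_T$. Then $\vartheta(t_i)\le\Theta+C$ by Lemma \ref{step}(i), so $i\le(2\Theta+C)/\kappa_0$. Moreover $r\ge r(t_i)/2$ on the step, so its duration $r(t_i)/2$ is at most $T^{-1/2}$. Hence
\[
|\mathcal B_T\cap[t_0,t_0+\rho]|\lesssim T^{-1/2}.
\]
The set $\mathcal B_T$ is covered by $O(T/\rho)=O(T^{5/4})$ intervals of this kind, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Section 6.2 and Proposition \ref{escape}, it remains to treat a geodesic which does not lie in the axis, has $(\ell,p,\mu)\ne0$, and admits arbitrarily large $T\notin\mathcal O_+$. Take such a $T$, and take $\Theta$ from Lemma \ref{slow}. Consider the times $t\in\mathcal G_T$ at which
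\[
r(t)>0,\qquad |\vartheta(t)|\le\Theta,\qquad\text{and, if }\ell\ne0,\quad r(t)>T^{-1/2}.
\]
By Lemmas \ref{good}, \ref{slow} and \ref{circle}, they form a set of measure at least $T/2$ when $T$ is large. At these times $r(t)\le r(0)+T\le2T$, so Lemma \ref{good} gives
\[
e^{2\gamma}\lesssim T^{1/4},\qquad \frac{|\Xi|}r\le\frac{|\ell|}r+\frac{|pA|}r+|p|e^{-2\gamma}+\mu e^{-\gamma}\lesssim T^{1/2}.
\]
By \eqref{ds} we have $ds/dt\gtrsim T^{-3/4}$ on this set. Therefore $s(T)-s(0)\gtrsim T^{1/4}$ for arbitrarily large $T$, and the geodesic is future complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} L. Andersson, N. Gudapati and J. Szeftel, \emph{Global regularity for the 2+1 dimensional equivariant Einstein-wave map system}, Ann. PDE 3 (2017); arXiv:1501.00616.

\bibitem{An} H. Andr\'easson, \emph{Regularity results for the spherically symmetric Einstein-Vlasov system}, Ann. Henri Poincar\'e 11 (2010), 781--803.

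\bibitem{BCM} B. K. Berger, P. T. Chru\'sciel and V. Moncrief, \emph{On ``asymptotically flat'' space-times with $G_2$-invariant Cauchy surfaces}, Ann. Physics 237 (1995), 322--354; arXiv:gr-qc/9404005.

\bibitem{BG} H. Brezis and T. Gallouet, \emph{Nonlinear Schr\"odinger evolution equations}, Nonlinear Anal. 4 (1980), 677--681.

\bibitem{CZ1} H. Chen and Y. Zhou, \emph{Global regularity for Einstein-Klein-Gordon system with $U(1)\times\R$ isometry group, I}, arXiv:1905.08964.

\bibitem{CZ2} H. Chen and Y. Zhou, \emph{Global regularity for Einstein-Klein-Gordon system with $U(1)\times\R$ isometry group, II}, arXiv:1905.08968.

\bibitem{CB} Y. Choquet-Bruhat, \emph{General Relativity and the Einstein Equations}, Oxford University Press, 2009.

\bibitem{CT1} D. Christodoulou and A. S. Tahvildar-Zadeh, \emph{On the regularity of spherically symmetric wave maps}, Comm. Pure Appl. Math. 46 (1993), 1041--1091.

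\bibitem{CT2} D. Christodoulou and A. S. Tahvildar-Zadeh, \emph{On the asymptotic behavior of spherically symmetric wave maps}, Duke Math. J. 71 (1993), 31--69.

\bibitem{GLS} G. J. Galloway, E. Ling and J. Sbierski, \emph{Timelike completeness as an obstruction to $C^0$-extensions}, Comm. Math. Phys. 359 (2018), 937--949.

\bibitem{IP} A. D. Ionescu and B. Pausader, \emph{The Einstein-Klein-Gordon Coupled System: Global Stability of the Minkowski Solution}, Princeton University Press, 2022; arXiv:1911.10652.

\bibitem{LM} P. G. LeFloch and Y. Ma, \emph{The Global Nonlinear Stability of Minkowski Space for Self-Gravitating Massive Fields}, World Scientific, 2017.

\bibitem{LS} P. G. LeFloch and J. Smulevici, \emph{Weakly regular $T^2$-symmetric spacetimes. The future causal geometry of Gowdy spacetimes}, J. Differential Equations 260 (2016), 1496--1521.

\bibitem{Ma} A. Majda, \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}, Springer, 1984.

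\bibitem{Mo} V. Moncrief, \emph{Reduction of Einstein's equations for vacuum space-times with spacelike $U(1)$ isometry groups}, Ann. Physics 167 (1986), 118--142.

\bibitem{St} M. Struwe, \emph{Radially symmetric wave maps from $(1+2)$-dimensional Minkowski space to general targets}, Calc. Var. Partial Differential Equations 16 (2003), 431--437.

\bibitem{Th} K. S. Thorne, \emph{Energy of infinitely long, cylindrically symmetric systems in general relativity}, Phys. Rev. 138 (1965), B251--B266.

\bibitem{Zh} Y. Zhou, \emph{1+2 dimensional radially symmetric wave maps revisit}, Chinese Ann. Math. Ser. B 43 (2022); corrected version, arXiv:2302.09954.

\end{thebibliography}

\end{document}
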